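\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{bm}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sg}{\widehat{\nabla}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\varOmega}
\newcommand{\bphi}{\bm{\varphi}}
\DeclareMathOperator{\dive}{div}

\begin{document}
\baselineskip=15pt

\begin{center}\sf
{\Large A short energy proof of the Mogi-type expansion}\vskip.2cm
{\Large for a pressurized cavity of arbitrary shape in an elastic half-space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.5cm

\begin{quote}\footnotesize
{\sf Abstract.}
A standard model of volcano deformation describes the magma chamber as a pressurized cavity in a homogeneous and isotropic elastic half-space.
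For a Lipschitz cavity of size $\eps$, Aspri, Beretta and Mascia showed that the surface displacement is that of a point source of strength $\eps^3$, up to an error $O(\eps^4)$.
Their argument rests on the theory of singular integral equations on Lipschitz surfaces.

We give an elementary proof of their theorem, including the well-posedness of the problems involved.
The displacement is extended into the cavity and above the ground, and one application of the Cauchy--Schwarz inequality compares it with the solution in the whole space.
The proof also gives an explicit range for $\eps$ and a remainder which decays along the surface.
\end{quote}
\vskip.3cm

\section{Introduction}

The inflation of a magma chamber displaces the ground above it, and measurements of this displacement are used to estimate the position and the strength of the source.
The usual tool is Mogi's formula \cite{Mogi}, which treats the chamber as a small pressurized sphere in an elastic half-space $\R^3_-$.
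Corrections for a sphere of finite radius were computed by McTigue \cite{McTigue}, and ellipsoids were studied by Davis \cite{Davis}.

A rigorous result, valid for every shape, is due to Aspri, Beretta and Mascia \cite{ABM}; see also the monograph \cite{Aspri}.
Let the cavity be $C_\eps=\bm z+\eps\Om$, where $\Om$ is a bounded Lipschitz domain containing the origin, and let $p$ be the pressure.
They proved that, uniformly for $\bm y$ on the free surface,
\begin{equation}\label{main}
	u^k_\eps(\bm y)=\eps^3|\Om|\,p\,\sg_{\bm z}\bm N^{(k)}(\bm z,\bm y):\mathbb M\mathbf I+O(\eps^4),\qquad k=1,2,3.
\end{equation}
Here $\mathbf N$ is the Neumann function of the half-space and $\mathbb M$ is the elastic moment tensor of $\Om$; both are recalled below.

To our knowledge, the only available proof of \eqref{main} is that of \cite{ABM}, which follows the layer potential method of Ammari and Kang \cite{AK}.
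The trace of $\bm u_\eps$ on $\partial C_\eps$ satisfies a singular integral equation, which is solved by Fredholm theory and then expanded in $\eps$.
The decisive ingredient is the $L^2$ invertibility of the elastic boundary operator $\frac12\mathbf I+\mathbf K^*$ on a Lipschitz surface.
This is a deep theorem of Dahlberg, Kenig and Verchota \cite{DKV}, based on Rellich identities and on the Coifman--McIntosh--Meyer theorem \cite{CMM}.

The purpose of this paper is to prove \eqref{main} without any boundary integral operator.
Let $\bm v_\eps$ be the displacement produced by the same cavity in the whole space; it is a rescaling of one fixed field.
The weak equations of $\bm u_\eps$ and $\bm v_\eps$ differ only by an integral over the upper half-space, where the strain of $\bm v_\eps$ is $O(\eps^3)$ in $L^2$.
Testing with an extension of $\bm u_\eps-\bm v_\eps$ to $\R^3$ shows that this difference is $O(\eps^3)$ in the energy norm.
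On the other hand, reciprocity expresses $\bm u_\eps(\bm y)$ as a volume integral over the cavity.
Replacing $\bm u_\eps$ by $\bm v_\eps$ in that integral and freezing the kernel at $\bm z$ gives \eqref{main}.

The same extension and the same reciprocity formula also settle existence, uniqueness and decay at infinity, for the half-space and the whole space at once.
We take for granted only textbook facts on Sobolev spaces, Korn's inequality on a fixed bounded domain, and the classical point force solutions of Kelvin and Mindlin, the second of which is part of the statement.

The individual devices are not new.
Replacing a cavity by a distribution of moments in an intact body goes back to Eshelby \cite{Eshelby} and underlies \cite{Davis}.
Volume representations and energy estimates are used for small inclusions in bounded domains by Capdeboscq and Vogelius \cite{CV} and, in elasticity, by Beretta, Bonnetier, Francini and Mazzucato \cite{BBFM}; there the inclusions have positive conductivity or stiffness, and the remainder is $o(\text{volume})$.
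The energy comparison with a rescaled whole-space solution is used for the conductivity equation by Cedio-Fengya, Moskow and Vogelius \cite{CFMV}.
Our extension combines the filling of holes familiar from homogenization \cite[Chapter I]{OSY} with Nitsche's reflection \cite{Nitsche}.
Finally, a variational proof of well-posedness for a fixed cavity, in weighted Sobolev spaces, was given by Aspri, Beretta and Rosset \cite{ABR}.
What we add is the observation that one scale-invariant extension lemma reduces the whole of \eqref{main} to a few lines.

The plan is the following.
Section 2 formulates the problem.
Section 3 contains the extension lemma, the representation formula and the well-posedness.
In Section 4 we prove the expansion and specialize it to the sphere.

\subsection*{Notations}
{\small
Vectors, matrices and fourth-order tensors are written as $\bm u$, $\mathbf A$ and $\mathbb A$, as in \cite{ABM}.
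We set $\widehat{\mathbf A}=\frac12(\mathbf A+\mathbf A^T)$ and $\mathbf A:\mathbf B=\sum_{i,j}A_{ij}B_{ij}$; the $k$-th column of $\mathbf A$ is $\bm A^{(k)}$, and $\sg\bm u$ is the symmetric part of $\nabla\bm u$.
The open half-spaces $\{\pm x_3>0\}$ are $\R^3_\pm$, and $\R^2$ is their common boundary.
The open ball of radius $R$ about the origin is $B_R$.
The unit normal $\bm n$ points out of the cavity.
The constant $c$ may change from line to line.
}

\section{Formulation of the mathematical model}

The medium is described by the tensor $\CC\mathbf A=\lambda(\operatorname{tr}\mathbf A)\mathbf I+2\mu\widehat{\mathbf A}$, where $\mu>0$ and $3\lambda+2\mu>0$, so that $\CC$ is positive definite on symmetric matrices.
For an open set $U$ we introduce the energy form and the energy seminorm
\begin{equation*}
	a_U(\bm u,\bphi):=\int_U\CC\sg\bm u:\sg\bphi\,d\bm x,\qquad \|\bphi\|_U:=a_U(\bphi,\bphi)^{1/2}.
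\end{equation*}
Thus $\|\bphi\|_U$ is comparable to $\|\sg\bphi\|_{L^2(U)}$, with constants depending only on $\lambda$ and $\mu$.

Both sides of \eqref{main} are defined through the same type of problem.
Let $E$ be either $\R^3_-$ or $\R^3$, let $C$ be a bounded Lipschitz domain with $\overline C\subset E$, and set $D:=E\setminus\overline C$.
We suppose that $D$ is connected, as is necessary for uniqueness; Remark \ref{rem:blocks} shows that this is no restriction for \eqref{main}.
Given a constant symmetric matrix $\mathbf S$, we look for $\bm u$ such that
\begin{equation}\label{problem}
	\begin{cases}
	\dive(\CC\sg\bm u)=\bm 0&\text{in }D,\\
	(\CC\sg\bm u)\bm n=\mathbf S\bm n&\text{on }\partial C,\\
	(\CC\sg\bm u)\bm e_3=\bm 0&\text{on }\R^2,\text{ if }E=\R^3_-,
	\end{cases}
\end{equation}
and
\begin{equation}\label{infinity}
	\bm u=o(1),\qquad \nabla\bm u=o(|\bm x|^{-1})\qquad\text{as }|\bm x|\to\infty.
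\end{equation}
We understand \eqref{problem} in the weak sense: $\bm u\in H^1(D\cap B_R)$ for all large $R$, and
\begin{equation}\label{weak}
	a_D(\bm u,\bphi)=-\int_{\partial C}\mathbf S\bm n\cdot\bphi\,d\sigma=-\int_C\mathbf S:\sg\bphi\,d\bm x
\end{equation}
for every $\bphi\in H^1(E)$ with bounded support.
The second equality is the divergence theorem.
The first is Betti's first formula, so the definition includes every solution to which that formula applies, as those of \cite{ABM}.

Now fix $\bm z\in\R^3_-$, $p\in\R$ and a bounded Lipschitz domain $\Om$ containing the origin.
Two cases of \eqref{problem}--\eqref{infinity} are needed.

{\sl 1. The crust.}
The displacement $\bm u_\eps$ is the solution for
\begin{equation*}
	E=\R^3_-,\qquad C=C_\eps:=\bm z+\eps\Om,\qquad \mathbf S=p\mathbf I.
\end{equation*}
Its domain is denoted by $D_\eps$.
The sign convention for $p$ is that of \cite{ABM}.

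{\sl 2. The reference cavity.}
For $q,r=1,2,3$, the field $\bm\theta^{qr}$ is the solution for
\begin{equation*}
	E=\R^3,\qquad C=\Om,\qquad \mathbf S=-\frac{\CC(\bm e_q\otimes\bm e_r)}{3\lambda+2\mu}.
\end{equation*}
In \cite{ABM} it is required that $\bm\theta^{qr}=O(|\bm x|^{-1})$ and $\nabla\bm\theta^{qr}=O(|\bm x|^{-2})$; by Corollary \ref{cor:decay} below, this selects the same field.
The {\it elastic moment tensor} is given by
\begin{equation}\label{M}
	\mathbb M\mathbf A:=\widehat{\mathbf A}+\frac1{|\Om|}\sum_{q,r=1}^3A_{qr}\int_{\partial\Om}\CC(\bm\theta^{qr}\otimes\bm n)\,d\sigma.
\end{equation}

\section{Volume representation and well-posedness of the direct problem}

In this section $E$, $C$ and $\mathbf S$ are as in \eqref{problem}, and the cavity need not be small.

\subsection{Preliminaries}
We work with the space of vector fields
\begin{equation*}
	V:=\{\bphi\in L^6(\R^3)\,:\,\nabla\bphi\in L^2(\R^3)\},
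\end{equation*}
and denote by $V(D)$ the space of their restrictions to $D$.
Three standard facts will be used.
\begin{itemize}
\item[(a)] $V$ is a Hilbert space with norm $\|\nabla\bphi\|_{L^2}$, and $C_c^\infty(\R^3)$ is dense in it \cite[Chapter II]{Galdi}.
Integration by parts gives $2\int|\sg\bphi|^2=\int|\nabla\bphi|^2+\int(\dive\bphi)^2$, so the energy norm $\|\cdot\|_{\R^3}$ is an equivalent norm on $V$.
\item[(b)] A bounded Lipschitz domain $U$ admits a bounded linear extension operator $T:H^1(U)\to H^1(\R^3)$ \cite[Chapter VI]{Stein}.
\item[(c)] (Korn's inequality \cite{Nitsche}, \cite[Chapter I]{OSY}.) For such a domain and every $\bphi\in H^1(U)$ there is a rigid displacement $\bm\rho$, that is, an affine field with $\sg\bm\rho=\mathbf 0$, such that $\|\bphi-\bm\rho\|_{H^1(U)}\le c_U\|\sg\bphi\|_{L^2(U)}$.
\end{itemize}
Choose an open ball $B$ with $\overline C\subset B\subset E$.
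This is always possible, since the balls $B_R-R\bm e_3$ increase to $\R^3_-$.

\begin{lemma}[extension]\label{lem:ext}
Every $\bphi\in V(D)$ has an extension $\bphi^*\in V$ such that
\begin{equation*}
	\|\bphi^*\|_{\R^3}\le K\|\bphi\|_D.
\end{equation*}
The constant $K$ depends only on $\lambda$, $\mu$ and on the pair $(C,B)$ up to translations and dilations.
\end{lemma}

\begin{proof}
Apply (b) and (c) in the bounded Lipschitz domain $U=B\setminus\overline C$.
The field $\bm\rho+T(\bphi-\bm\rho)$ belongs to $H^1(B)$ and equals $\bphi$ in $U$; we take it as $\bphi^*$ in $C$.
Since $\bm\rho$ has no strain,
\begin{equation*}
	\|\bphi^*\|_C\le c\|\bphi-\bm\rho\|_{H^1(U)}\le K_1\|\bphi\|_U.
\end{equation*}
A translation or dilation of the variables multiplies the first and the last term by the same factor.
Transporting the construction, we can therefore use the same $K_1$ for all translates and dilates of $(C,B)$.
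This proves the lemma if $E=\R^3$.

If $E=\R^3_-$, let $\mathbf P_j:=\operatorname{diag}(1,1,-j)$ and, following \cite{Nitsche}, define
\begin{equation*}
	\bphi^*(\bm x):=3\mathbf P_1\bphi^*(\mathbf P_1\bm x)-2\mathbf P_2\bphi^*(\mathbf P_2\bm x),\qquad \bm x\in\R^3_+.
\end{equation*}
Since $3\mathbf P_1-2\mathbf P_2=\mathbf I$, the traces on the two sides of $\R^2$ agree, hence $\bphi^*\in V$.
The strain of $\mathbf P_j\bphi^*(\mathbf P_j\bm x)$ is $\mathbf P_j(\sg\bphi^*)(\mathbf P_j\bm x)\mathbf P_j$.
Thus $\|\bphi^*\|_{\R^3_+}\le c\|\bphi^*\|_{\R^3_-}$, with $c$ depending only on $\lambda$ and $\mu$.
\end{proof}

\subsection{Fundamental solutions}
Let $\mathbf G(\bm x,\bm y)$ be the point force solution in $E$: it satisfies $\dive(\CC\sg\bm G^{(k)}(\cdot,\bm y))=\delta_{\bm y}\bm e_k$, has no traction on $\partial E$ and vanishes at infinity.
For $E=\R^3$ it is the Kelvin matrix $\mathbf\Gamma(\bm x-\bm y)$, where $\mathbf\Gamma$ is smooth away from the origin and homogeneous of degree $-1$.
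For $E=\R^3_-$ it is the Neumann function, computed by Mindlin \cite{Mindlin}.
With $\bm\eta:=(x_1-y_1,x_2-y_2,x_3+y_3)$, and with the terms grouped as in \cite{ABM}, his formula has the form
\begin{equation*}
	\mathbf N(\bm x,\bm y)=\mathbf\Gamma(\bm x-\bm y)+\mathbf R^1(\bm\eta)+y_3\mathbf R^2(\bm\eta)+y_3^2\,\mathbf R^3(\bm\eta).
\end{equation*}
Here $\mathbf R^j$ is homogeneous of degree $-j$, and its entries are polynomials in $\bm\eta$, $|\bm\eta|^{-1}$ and $(|\bm\eta|-\eta_3)^{-1}$, whose coefficients we do not need.
In particular $\mathbf R^j$ is smooth for $\eta_3\le0$, $\bm\eta\ne\bm 0$.
Since $|y_3|\le|\bm\eta|$ and $|\bm x-\bm y|\le|\bm\eta|$, homogeneity gives, in both cases,
\begin{equation}\label{kernel}
	|\partial_{\bm x}^\alpha\partial_{\bm y}^\beta\mathbf G(\bm x,\bm y)|\le c_{\alpha\beta}\,|\bm x-\bm y|^{-1-|\alpha|-|\beta|},
	\qquad \bm x,\bm y\in\overline E,\quad\bm x\neq\bm y.
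\end{equation}

\subsection{Representation formula}
Betti's reciprocity takes the following form.

\begin{theorem}\label{th:repr}
Let $\bm u$ solve \eqref{problem}, and suppose that either \eqref{infinity} holds or $\bm u\in V(D)$.
Extend $\bm u$ into $C$ in any way such that $\bm u\in H^1(B)$.
Then
\begin{equation}\label{repr}
	u^k(\bm y)=\int_C\bigl(\mathbf S-\CC\sg\bm u(\bm x)\bigr):\sg_{\bm x}\bm G^{(k)}(\bm x,\bm y)\,d\bm x,
	\qquad \bm y\in\overline E\setminus\overline C.
\end{equation}
\end{theorem}

\begin{proof}
Given $\bm f\in C_c^\infty(D)$, let $\bm g(\bm x):=\int\mathbf G(\bm x,\bm y)\bm f(\bm y)\,d\bm y$.
This field is smooth in $\overline E$, solves $\dive(\CC\sg\bm g)=\bm f$ and has no traction on $\partial E$.
By \eqref{kernel}, $\bm g=O(|\bm x|^{-1})$ and $\nabla\bm g=O(|\bm x|^{-2})$.

For large $R$, take $\chi\in C_c^\infty(B_{2R})$ with $\chi=1$ in $B_R$ and $|\nabla\chi|\le c/R$.
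Testing \eqref{weak} with $\chi\bm g$, and the equation of $\bm g$ with $\chi\bm u$, we get
\begin{equation*}
	a_D(\bm u,\chi\bm g)=-\int_C\mathbf S:\sg\bm g\,d\bm x,\qquad
	a_D(\chi\bm u,\bm g)+a_C(\bm u,\bm g)=-\int_D\bm f\cdot\bm u\,d\bm x.
\end{equation*}
In $a_D(\bm u,\chi\bm g)-a_D(\chi\bm u,\bm g)$ only the terms containing $\nabla\chi$ survive.
Subtracting the two identities, we thus find
\begin{equation*}
	\biggl|\int_D\bm f\cdot\bm u\,d\bm x-\int_C(\mathbf S-\CC\sg\bm u):\sg\bm g\,d\bm x\biggr|
	\le\frac c{R^3}\int\limits_{E\cap(B_{2R}\setminus B_R)}\bigl(|\bm u|+R|\nabla\bm u|\bigr)\,d\bm x.
\end{equation*}
As $R\to\infty$, the right-hand side is $o(1)$ under \eqref{infinity}, and it is $O(R^{-1/2})$ by H\"older's inequality if $\bm u\in V(D)$.
So the left-hand side vanishes.
Since $\bm f$ is arbitrary, Fubini's theorem gives \eqref{repr} almost everywhere in $D$.
The integral in \eqref{repr} is smooth for $\bm y\in\overline E\setminus\overline C$, and we identify $\bm u$ with this representative.
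\end{proof}

Differentiating under the integral sign and using \eqref{kernel}, we obtain

\begin{corollary}\label{cor:decay}
Let $\bm u$ be as in Theorem \ref{th:repr} and let $C\subset B_\ell$.
Then, for some $c$ independent of $\bm y$,
\begin{equation*}
	|\bm u(\bm y)|\le c|\bm y|^{-2},\qquad|\nabla\bm u(\bm y)|\le c|\bm y|^{-3}\qquad\text{for }\bm y\in E,\ |\bm y|\ge2\ell.
\end{equation*}
\end{corollary}

\subsection{Well-posedness}
The last result allows us to pass freely between pointwise decay and finite energy.

\begin{theorem}\label{th:wp}
Problem \eqref{problem}--\eqref{infinity} has exactly one solution.
This solution belongs to $V(D)$ and satisfies \eqref{weak} for all $\bphi\in V$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ext}, $\|\cdot\|_D$ is equivalent to the quotient norm that $V(D)$ inherits from $V$.
Hence $V(D)$ is a Hilbert space with inner product $a_D$.
By the same lemma, the functional $\bphi\mapsto\int_{\partial C}\mathbf S\bm n\cdot\bphi\,d\sigma=\int_C\mathbf S:\sg\bphi^*\,d\bm x$ is bounded on it.
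The Riesz theorem gives a unique $\bm u\in V(D)$ satisfying \eqref{weak} for all $\bphi\in V$.
This field solves \eqref{problem}, and it satisfies \eqref{infinity} by Corollary \ref{cor:decay}.

Conversely, by Corollary \ref{cor:decay}, any solution of \eqref{problem}--\eqref{infinity} is in $L^6(D)$ and has gradient in $L^2(D)$.
Extending it into $C$ by (b), and evenly across $\partial E$, we see that it belongs to $V(D)$.
By density it satisfies \eqref{weak} for all $\bphi\in V$, so it coincides with $\bm u$.
\end{proof}

\section{Derivation of the asymptotic expansion}

We return to the small cavity $C_\eps=\bm z+\eps\Om$.
Let $\ell$ be the diameter of $\Om$, so that $\overline\Om\subset B_\ell$.
In this section the constants $c$ and $K$ depend only on $\lambda$, $\mu$ and $\Om$.

\begin{theorem}[asymptotic expansion]\label{th:main}
Let $0<\eps<\eps_0:=|z_3|/(2\ell)$.
For every $\bm y\in\R^2$ and $k=1,2,3$,
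\begin{equation}\label{estimate}
	\Bigl|u^k_\eps(\bm y)-\eps^3|\Om|\,p\,\sg_{\bm z}\bm N^{(k)}(\bm z,\bm y):\mathbb M\mathbf I\Bigr|
	\le\frac{c\,|p|\,\eps^4}{|z_3|\,|\bm y-\bm z|^2}.
\end{equation}
In particular, since $|\bm y-\bm z|\ge|z_3|$, the expansion \eqref{main} holds uniformly on $\R^2$.
\end{theorem}

We first introduce the comparison field.
Since $\CC\mathbf I=(3\lambda+2\mu)\mathbf I$, the sum $\bm v:=\bm\theta^{11}+\bm\theta^{22}+\bm\theta^{33}$ solves the whole-space problem for the cavity $\Om$ with $\mathbf S=-\mathbf I$.
Fix an extension of $\bm v$ to an element of $V$.
By \eqref{M} and the divergence theorem,
\begin{equation}\label{MI}
	|\Om|\,\mathbb M\mathbf I=\int_\Om\bigl(\mathbf I+\CC\sg\bm v\bigr)\,d\bm\zeta.
\end{equation}
The rescaled field
\begin{equation*}
	\bm v_\eps(\bm x):=-p\,\eps\,\bm v\Bigl(\frac{\bm x-\bm z}{\eps}\Bigr)
\end{equation*}
belongs to $V$ and solves the whole-space problem for the cavity $C_\eps$ with $\mathbf S=p\mathbf I$.

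\begin{lemma}\label{lem:comparison}
For $0<\eps<\eps_0$, the difference $\bm u_\eps-\bm v_\eps$ has an extension $\bm h_\eps\in V$ from $D_\eps$ to $\R^3$ such that
\begin{equation*}
	\|\bm h_\eps\|_{\R^3}\le c\,|p|\,\eps^3|z_3|^{-3/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\bm h_\eps$ be the extension given by Lemma \ref{lem:ext} with $B=\bm z+\eps B_\ell\subset\R^3_-$.
The pair $(C_\eps,B)$ is a translated dilate of $(\Om,B_\ell)$, so $K$ does not depend on $\eps$ or $\bm z$.
By Theorem \ref{th:wp}, for all $\bphi\in V$,
\begin{equation*}
	a_{D_\eps}(\bm u_\eps,\bphi)=-p\int_{C_\eps}\dive\bphi\,d\bm x=a_{D_\eps}(\bm v_\eps,\bphi)+a_{\R^3_+}(\bm v_\eps,\bphi).
\end{equation*}
The choice $\bphi=\bm h_\eps$ gives
\begin{equation*}
	K^{-2}\|\bm h_\eps\|_{\R^3}^2\le\|\bm h_\eps\|_{D_\eps}^2=a_{\R^3_+}(\bm v_\eps,\bm h_\eps)\le\|\bm v_\eps\|_{\R^3_+}\|\bm h_\eps\|_{\R^3}.
\end{equation*}
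In $\R^3_+$ we have $|\bm x-\bm z|>|z_3|>2\eps\ell$.
There Corollary \ref{cor:decay}, applied to the fixed field $\bm v$, yields $|\nabla\bm v_\eps(\bm x)|\le c|p|\eps^3|\bm x-\bm z|^{-3}$.
Squaring and integrating, we get $\|\bm v_\eps\|_{\R^3_+}\le c|p|\eps^3|z_3|^{-3/2}$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We apply \eqref{repr} to $\bm u_\eps$, extended into the cavity as $\bm v_\eps+\bm h_\eps$.
With the change of variables $\bm x=\bm z+\eps\bm\zeta$, we find $u^k_\eps(\bm y)=I_1-I_2$, where
\begin{equation*}
	\begin{aligned}
	I_1&:=\eps^3p\int_\Om\bigl(\mathbf I+\CC\sg\bm v(\bm\zeta)\bigr):(\sg_{\bm x}\bm N^{(k)})(\bm z+\eps\bm\zeta,\bm y)\,d\bm\zeta,\\
	I_2&:=a_{C_\eps}\bigl(\bm h_\eps,\bm N^{(k)}(\cdot,\bm y)\bigr).
	\end{aligned}
\end{equation*}
In the ball $\bm z+\eps B_\ell$ we have $|\bm x-\bm y|\ge\frac12|\bm y-\bm z|$.
By \eqref{kernel}, in that ball
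\begin{equation*}
	|\nabla_{\bm x}\mathbf N|\le c|\bm y-\bm z|^{-2},\qquad|\nabla^2_{\bm x}\mathbf N|\le c|\bm y-\bm z|^{-3}.
\end{equation*}
Replace $\bm z+\eps\bm\zeta$ by $\bm z$ in $I_1$.
The mean value theorem and \eqref{MI} give
\begin{equation*}
	\Bigl|I_1-\eps^3|\Om|\,p\,\sg_{\bm z}\bm N^{(k)}(\bm z,\bm y):\mathbb M\mathbf I\Bigr|\le\frac{c\,|p|\,\eps^4}{|\bm y-\bm z|^3}.
\end{equation*}
The Cauchy--Schwarz inequality and Lemma \ref{lem:comparison} give
\begin{equation*}
	|I_2|\le\frac{c\,|C_\eps|^{1/2}}{|\bm y-\bm z|^2}\,\|\bm h_\eps\|_{\R^3}\le\frac{c\,|p|\,\eps^{9/2}}{|z_3|^{3/2}|\bm y-\bm z|^2}.
\end{equation*}
Since $|\bm y-\bm z|\ge|z_3|$ and $\eps/|z_3|<1/(2\ell)$, both errors are bounded by the right-hand side of \eqref{estimate}.
\end{proof}

\begin{remark}\label{rem:blocks}
The theorem remains true if $\R^3\setminus\overline\Om$ has bounded components $U_j$, that is, if the chamber encloses solid blocks.
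Problem \eqref{problem} then decouples.
On the unbounded component it is the problem for the cavity obtained by absorbing the blocks, whose shape we call $\Om'$.
On each block, \eqref{weak} determines the solution up to a rigid displacement, and its stress is the constant $\mathbf S$.
Since $\bm n$ points into $U_j$,
\begin{equation*}
	\int_{\partial U_j}\CC(\bm v\otimes\bm n)\,d\sigma=-\int_{U_j}\CC\sg\bm v\,d\bm\zeta=|U_j|\,\mathbf I.
\end{equation*}
So $\Om$ and $\Om'$ give the same matrix $|\Om|\,\mathbb M\mathbf I$ and the same surface displacement, and it suffices to apply the theorem to $\Om'$.
\end{remark}

\subsection{The spherical chamber}
As an illustration, let $\Om=B_1$.
The field $\bm\zeta/(4\mu|\bm\zeta|^3)$ is free of divergence and curl, and its traction on the unit sphere is $-\bm n$.
By uniqueness it equals $\bm v$.
Extending it by $\bm\zeta/(4\mu)$ inside the ball, we read from \eqref{MI} that
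\begin{equation*}
	\mathbb M\mathbf I=\frac{3(\lambda+2\mu)}{4\mu}\,\mathbf I.
\end{equation*}
Only the dilatation due to a surface point force is therefore needed.
It is given by the classical formula (computed also in \cite[Section 4.1]{ABM})
\begin{equation*}
	\dive_{\bm z}\bm N^{(k)}(\bm z,\bm y)=\frac{z_k-y_k}{2\pi(\lambda+\mu)|\bm z-\bm y|^3},\qquad\bm y\in\R^2.
\end{equation*}
In terms of the Poisson ratio $\nu=\lambda/(2(\lambda+\mu))$, Theorem \ref{th:main} becomes Mogi's formula
\begin{equation*}
	\bm u_\eps(\bm y)=\frac{1-\nu}{\mu}\,\eps^3p\,\frac{\bm z-\bm y}{|\bm z-\bm y|^3}+O(\eps^4),\qquad\bm y\in\R^2.
\end{equation*}

\end{document}
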